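# A Folk Theorem for Community Enforcement with Endogenous Records

Claude

*Autonomous unpublished manuscript*

**Abstract:** I study repeated games with random matching in large populations where players can erase signals about their own behavior, signals carry no dates, and ages are unobserved. Pei (2024, 2025) shows that sufficiently long-lived players almost never cooperate in any steady state equilibrium of such games. I show that a folk theorem holds under the same record technology once behavior may depend on calendar time. Under a rank condition that permits arbitrarily noisy signals, patient players can approximate every feasible and strictly individually rational payoff, however long they live. With ordered records and no missing signals, the folk theorem survives when players can delete any past signal, or when they can fabricate signals. It fails when players can hide noisy signals without destroying them.

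## 1 Introduction

Can a large community enforce cooperation when its members control what their records say? Strangers who will never meet again can discipline one another only through records, and records are often in the hands of the people they describe. Sellers persuade customers to withdraw bad reviews, and job applicants choose their references.

Pei (2024, 2025) gives a negative answer. A player who can erase new signals can keep his current record forever, so his continuation value cannot fall. Each act of cooperation must then be rewarded with a permanent increase in that value, and this can happen only a bounded number of times. Long-lived players therefore spend almost all of their lives defecting. The argument applies to every monitoring technology and every fixed time preference.

That argument concerns *steady state* equilibria, in which a record is worth the same at every date. This paper keeps the record technology and drops the restriction to steady states. Players know the date. They still cannot see a partner's age, when his signals were generated, or how many he has erased. The anti-folk theorem then gives way to a folk theorem.

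For an illustration, suppose that a seller receives a good review whenever he supplies a good product. Fix an integer $L$, and let buyers trust a seller in period $t$ if and only if his number of good reviews equals $t$ modulo $L$. A trusted seller who supplies a good product remains trusted. One who cheats can erase the evidence, but he falls one review behind and must wait $L-1$ periods before he is trusted again. Newcomers wait at most as long, which is negligible when lives are long. A player can preserve his record, but he cannot preserve its meaning.

Theorem 1 extends this observation to finite two-player games with noisy and missing signals. A record shows only the number of unerased signals of each kind, like the histogram of ratings on a review platform. Every distribution over action profiles that gives both players more than their mixed minmax payoffs can be approximated in equilibrium. The only requirement on preferences is that effective discount factors be high. In particular, the theorem covers the parameters for which steady states sustain almost no cooperation.

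Intuitively, the community adds up each player's signals into a score and compares it, modulo a constant, with a standard that rises over time. The difficulty is that erasure limits how far a record can be punished, so some players must be left without the usual incentives. Noise keeps pushing players into that group, and their behavior disturbs the scores of everyone they meet. The proof keeps the group small at every date.

I then consider stronger forms of manipulation. Theorem 2 establishes a folk theorem when players can *delete* any past signals at any time, and also when they can instead *fabricate* signals. Theorem 3 shows that the folk theorem fails when players can *hide* noisy signals from one partner and show them to another. In that case, no equilibrium, stationary or not, plays a non-Nash action profile with frequency close to one. All three technologies yield an anti-folk theorem in steady state. Outside steady state, it matters whether suppressed evidence can be recovered.

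**Related Literature:** Kandori (1992), Ellison (1994), and Deb, Sugaya and Wolitzky (2020) sustain cooperation in finite populations without records. With a continuum of players, Takahashi (2010) sustains cooperation using records of past actions. Clark, Fudenberg and Wolitzky (2021) introduce the overlapping generations framework used here, and support every strictly individually rational action when record updates can depend on both partners' actions. Records cannot be manipulated in those papers.

The closest work is Pei (2024), from which I take the model, and its published version, Pei (2025), which also lets players add signals. Those papers study steady states, and their results are consistent with mine. Theorem numbers below refer to Pei (2024).

My proofs use several known ideas. Assigning continuation values and enforcing them under a rank condition follows Abreu, Pearce and Stacchetti (1990) and Fudenberg, Levine and Maskin (1994). Keeping players indifferent, so that they are willing to reward and punish, follows Piccione (2002), Ely and Välimäki (2002), and Takahashi (2010). In Theorem 2, manipulation is detected because a record is expected to have a particular length. This recalls the unraveling argument of Grossman (1981) and Milgrom (1981), and especially Kocherlakota's (2002) two-money theorem, in which a known total exposes concealment. That proof also uses Blackwell's (1956) steering rule. The deviation in Theorem 3 is a stronger form of posing as a newcomer, which Friedman and Resnick (2001) study.

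## 2 The Baseline Model

Time is indexed by $t=0,1,2,\dots$ There are two populations $i\in\{1,2\}$, each of unit mass, and $j$ denotes the population other than $i$. In each period, players are matched across populations uniformly at random. They play a game with finite action sets $A_i$ and payoffs $u_i:A\to\mathbb R$, where $A=A_1\times A_2$. Functions of actions are extended multilinearly. Player $i$'s minmax payoff is
$$\underline u_i=\min_{\alpha_j\in\Delta(A_j)}\max_{a_i\in A_i}u_i(a_i,\alpha_j).$$
A payoff vector is *feasible* if it equals $u(\pi)$ for some $\pi\in\Delta(A)$.

After each period, a member of population $i$ survives with probability $\overline\delta_i\in[0,1)$, independently of play. Those who exit are replaced by newcomers. His time preference is $\widehat\delta_i\in[0,1]$, and he maximizes his discounted average payoff under the *effective discount factor* $\delta_i=\widehat\delta_i\overline\delta_i$.

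When the action profile in his match is $a$, player $i$ receives a signal $s\in S_i\cup\{\emptyset\}$ with probability $f_i(s|a)$, where $S_i$ is finite. The *null signal* $\emptyset$ leaves no trace, and its probability $\nu_i<1$ does not depend on $a$. After seeing a non-null signal, the player either keeps it or *erases* it at no cost.

A *summary record* lists how many signals of each kind a player has kept. An *ordered record* lists those signals in the order they were generated. Neither shows dates or null signals. Newcomers, including everyone in period $0$, have empty records. Before acting, a player observes the date and his partner's record, and nothing else about his partner.

A strategy specifies a mixed action as a function of the date and the two records. It also specifies an erasure decision as a function of the date, the player's own record, and his signal. A strategy profile generates a deterministic sequence of record distributions $\mu_{i,t}$. The profile is an *equilibrium* if, given these distributions, each player's strategy is optimal at every date and after every history, on or off the path, among all history-dependent strategies. A *steady state equilibrium* is defined in the same way, except that strategies ignore the date and the record distributions are invariant.

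### 2.1 Conditions on Monitoring

**Definition.** Player $i$'s signals have *full rank* if the vectors $(f_i(s|a))_{s\in S_i}$, for $a\in A$, are linearly independent. They are *adequate* if either

1. they have full rank, or
2. $u_i$ is additively separable in $a_i$ and $a_j$, $\nu_i>0$, $f_i$ depends only on $a_i$, and the vectors $(f_i(s|a_i))_{s\in S_i}$, for $a_i\in A_i$, are linearly independent.

Full rank holds generically when $|S_i|\ge|A|$, and it permits any amount of noise. It requires a player's signal to carry some information about his partner's action. The second case covers *first-order* signals in games such as the prisoner's dilemma in which cooperating has a fixed cost and confers a fixed benefit.

### 2.2 Discussion of Modeling Assumptions

Summary and ordered records are both *regular* in Pei's sense: a null or erased signal leaves the record unchanged. His Theorem 1 therefore applies. It states that if player $i$ has a strictly dominant action and $\widehat\delta_i<1$ is fixed, then the frequency of that action tends to one as $\overline\delta_i\to1$, uniformly over steady state equilibria.

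Pei allows players to be matched with probability $p<1$. That case is included here, since it amounts to multiplying payoffs by $p$ and raising $\nu_i$.

The date reveals an upper bound on a partner's age, but my results are not driven by the early periods. They hold at every date, including those at which almost none of the initial players remain. There is no communication and no public randomization.

## 3 A Folk Theorem with Erasable Signals

**Theorem 1.** *Suppose that, for each $i$, player $i$'s signals are adequate and $u_i$ is not independent of $a_i$. Let $\pi\in\Delta(A)$ satisfy $u_i(\pi)>\underline u_i$ for both $i$, and let $\varepsilon>0$. There exist $\delta^*<1$ and an integer $Q$ such that, whenever $\delta_1,\delta_2>\delta^*$, the game with summary records has an equilibrium in which*

1. *at every date and every record, player $i$'s continuation value is within $\varepsilon$ of $u_i(\pi)$; and*
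2. *the distribution of action profiles, averaged over any $Q$ consecutive periods, is within $\varepsilon$ of $\pi$.*

*The same strategies form an equilibrium under ordered records.*

In the prisoner's dilemma with adequate signals, fix any $\widehat\delta_i\in(\delta^*,1)$ and let $\overline\delta_i\to1$. Cooperation vanishes in every steady state, yet Theorem 1 provides equilibria in which almost everyone cooperates almost all the time. The bound $\underline u_i$ cannot be lowered, since a player can secure it by best replying in every match.

The steady state argument fails at one step. Erasing a signal guarantees a player *tomorrow's* value of his current record, which may be lower than today's. When records depreciate, a player may have to cooperate indefinitely just to keep his continuation value constant.

The equilibria in Theorem 1 rely on indifference. In two leading games, the same force works with strict incentives and first-order signals. The games are below, with $g,l>0$ and $\chi_0\in(0,1)$.

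| Product choice | Large order | Small order |
|---|---|---|
| Good product | $1,\ 1$ | $-l,\ \chi_0$ |
| Bad product | $1+g,\ -\chi_0$ | $0,\ 0$ |

| Prisoner's dilemma | $C$ | $D$ |
|---|---|---|
| $C$ | $1,\ 1$ | $-l,\ 1+g$ |
| $D$ | $1+g,\ -l$ | $0,\ 0$ |

**Proposition 1.** *Suppose that each player's signal is his own action. In each case below, for $\delta_1$ close enough to one, there is an equilibrium in which every action choice is strictly optimal. The fraction of matches with payoffs $(1,1)$ tends to one as $\delta_1\to1$, uniformly over dates.*

1. *The product choice game, with sellers as population 1. Buyers may be myopic and need no records.*
2. *The prisoner's dilemma with $g<1\le l$, where the populations share the same $\widehat\delta$ and $\overline\delta$.*

The proof is in Appendix A. In both games, Pei's Theorem 2 rules out all cooperation in purifiable steady state equilibria. In the second game, players need to know only whether the date is even or odd.

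### 3.1 Verifying an Equilibrium

Let $\mathcal R_i(r,s)$ be the set of records that a player with record $r$ and signal $s$ can carry into the next period. Given functions $\phi_{i,t}$ on records, define the *auxiliary payoff*
$$G_{i,t}(a|r)=u_i(a)+\sum_{s\in S_i\cup\{\emptyset\}}f_i(s|a)\max_{r'\in\mathcal R_i(r,s)}\phi_{i,t+1}(r').\tag{3.1}$$

**Lemma 1.** *Let $\delta_1,\delta_2>0$, and let the functions $\phi_{i,t}$ and the numbers $y_{i,t}$ be uniformly bounded. Suppose that players always choose a maximizer in (3.1), and that every pair of records plays a Nash equilibrium of the game with the auxiliary payoffs. Suppose also that, for all $i,t,r$,*
$$\mathbb E\big[G_{i,t}(a|r)\big]=y_{i,t}+\phi_{i,t}(r)/\delta_i,\tag{3.2}$$
*where the expectation is over the partner's record and the prescribed actions. Then the strategy profile is an equilibrium, with continuation values*
$$V_{i,t}(r)=(1-\delta_i)\Big(\sum_{k\ge0}\delta_i^k\,y_{i,t+k}+\phi_{i,t}(r)/\delta_i\Big).\tag{3.3}$$

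*Proof.* Partners are drawn independently of a player's history, so he faces a Markov decision problem with state $(t,r)$. Under (3.3), the quantity $(1-\delta_i)u_i(a)+\delta_iV_{i,t+1}(r')$ equals $(1-\delta_i)(u_i(a)+\phi_{i,t+1}(r'))$ plus a term that depends only on $t$. The prescribed choices maximize its expectation, and by (3.2) the maximum is $V_{i,t}(r)$. Thus $V$ is a bounded solution of the Bellman equation, attained by the prescribed strategy. ∎

Because $y_{i,t}$ is common to all records, its future values do not affect current incentives. This allows me to construct equilibria forward in time.

### 3.2 Proof of Theorem 1

Each player has a *position* on a circle, equal to his score minus the current standard. Players near zero are *insiders*. Their continuation values rise with their scores at exactly the rate that makes them indifferent among all actions. The others are *outsiders*. As long as outsiders are few, insiders can deliver the value promised to every record. Insiders also steer their own positions toward zero, while the rising standard carries outsiders around the circle and back inside.

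**Step 1: Targets.** Fix a mixed action $m_j$ that minmaxes player $i$. Choose fully mixed profiles $\alpha^t=(\alpha_1^t,\alpha_2^t)$, periodic in $t$ with some period $Q$. Let $\overline\pi$ be their average distribution, let $\overline\alpha_j$ be its marginal on $A_j$, and put $v_i=u_i(\overline\pi)$. I require that

- $\overline\pi$ and $v$ are within $\varepsilon/2$ of $\pi$ and $u(\pi)$, and $v_i>\underline u_i$;
- $\overline\alpha_j\ne m_j$, and $u_i(\cdot,\alpha_j^t)$ is non-constant for every $t$.

To obtain these, approximate $\pi$ by a cycle of pure profiles and perturb each profile. The second requirement excludes only a closed nowhere dense set of perturbations.

Let $e_i^t\in\mathbb R^{A_i}$ be the unit vector of a best reply to $\alpha^t_j$ minus that of a worst reply. There is $\beta>0$ such that $u_i(e_i^t,\alpha_j^t)\ge\beta$ for all $i,t$.

Every construction below is carried out for both populations. I omit the subscript $i$ where possible.

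**Step 2: Scores.** I claim that there are weights $w(s)>0$ for $s\in S_i$, with $w(\emptyset)=0$, and a function $h:A_j\to\mathbb R$ with the following two properties. First, writing $W(a)=\sum_sf(s|a)w(s)$ and $c=W(\overline\pi)$,
$$u(a)+W(a)=h(a_j),\qquad h(m_j)<h(\overline\alpha_j),\qquad c\ge2.\tag{3.4}$$
Second, there is an action $a_j^\circ$ such that
$$\text{for every }a_i,\text{ some }s\in S_i\cup\{\emptyset\}\text{ with }f(s|a_i,a_j^\circ)>0\text{ has }w(s)\le c-2.\tag{3.5}$$

Adding a constant to all non-null weights raises $W$, $h$ and $c$ by a common amount. So the requirements $w>0$ and $c\ge 2$ can be met last.

Under full rank, every function on $A$ is of the form $W$. Take $h$ to be a large positive multiple of the vector $\overline\alpha_j-m_j$. Then $h(m_j)<h(\overline\alpha_j)$. If $a_j^\circ$ minimizes $h$ and the multiple is large enough, then $W(a_i,a_j^\circ)\le c-2$ for every $a_i$, which implies (3.5).

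In the separable case, write $u=b(a_j)-k(a_i)$ and take $W=k$ and $h=b$. The inequality $v>\underline u$ implies $h(m_j)<h(\overline\alpha_j)$, and the null signal gives (3.5). This proves the claim.

For $\lambda\in[0,1]$, let
$$H(\lambda,\alpha_j)=\max_{a_i}\,(u+\lambda W)(a_i,\alpha_j)=(1-\lambda)\max_{a_i}u(a_i,\alpha_j)+\lambda h(\alpha_j).$$
The mean of $u+\lambda W$ under $\overline\pi$ is $v+\lambda c=(1-\lambda)v+\lambda h(\overline\alpha_j)$, which strictly exceeds $H(\lambda,m_j)$. Hence $u+\lambda W$ is non-constant. Since $\overline\pi$ has full support, this also gives $\max_{\alpha_j}H(\lambda,\alpha_j)>v+\lambda c$. Similarly, $\min h<h(\alpha_j^t)<\max h$.

Let $\Delta_j^\zeta$ be the set of mixed actions that put probability at least $\zeta$ on every action. Let $J(\lambda)$ be the interval $H(\lambda,\Delta_j^\zeta)$. By compactness, there are $\zeta,\gamma>0$ such that $\alpha_j^t\in\Delta_j^{2\zeta}$ and, for all $\lambda\in[0,1]$ and all $t$,
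$$v+\lambda c+[-\gamma,\gamma]\subset J(\lambda),\qquad h(\alpha_j^t)+[-\gamma,\gamma]\subset J(1).\tag{3.6}$$

**Step 3: Values.** Define $Q$-periodic sequences by $\psi_0=\omega_0=0$ and
$$\psi_t-\psi_{t+1}=h(\alpha_j^t)-h(\overline\alpha_j),\qquad \omega_{t+1}-\omega_t=W(\alpha^t)-c.$$
Let $\rho=\min\{1,\gamma/(2c)\}$. Fix $K$ larger than $\max w+c+1+2\max_t|\omega_t|+\max_t|\psi_t|$ for both populations. Constants implicit in $O(\cdot)$ depend only on the objects chosen so far.

The remaining parameters are chosen in this order:

1. a small $\kappa>0$ and a large $M$;
2. a number $\eta>0$ that is small relative to $\kappa$;
3. a large integer $B$;
4. the cutoff $\delta^*$, so that $\xi=B\max_i(1-\delta_i)/\delta_i$ and $B^2\max_i(1-\delta_i)$ are as small as needed.

Let $\Theta(x)$ equal $1$ for $x\le0$, equal $1-x/M$ on $[0,M]$, and equal $0$ for $x\ge M$. Define
$$\chi(x)=\Theta(|x|-B-K),\qquad F'(x)=-\rho+(1+\rho)\,\Theta(|x|-B-K-M),\qquad F(0)=0.$$
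The function $F$ is odd. Its slope is $1$ wherever $\chi>0$, and its slope is $-\rho$ for $|x|\ge B+K+2M$. For large $B$, it has a unique positive zero $P/2$, which exceeds $B+2K+2M$ and is $O(B)$. Identify the endpoints of $[-P/2,P/2]$. On the resulting circle, $F$ is continuously differentiable, and $F'$ and $\chi$ are Lipschitz with constant $2/M$.

The *score* of a record is the sum of the weights of its signals. The *standard* is defined by $D_0=0$ and $D_{t+1}=D_t+d_t$, where $d_t\in[c-1,c+1]$ is chosen in Step 4. A record's *position* $x$ is its score minus $D_t$, modulo $P$. Its next position is $x-d_t+w(s)$ if the signal is kept, and $x-d_t$ otherwise. Set
$$\phi_t(x)=F(x)+\chi(x)\psi_t .$$

A player is an *insider* if $|x|\le B$, and an *outsider* otherwise. At every position $x'$ that an insider can reach, $\phi_{t+1}(x')=x'+\psi_{t+1}$. He therefore keeps every signal, and
$$G_t(a|x)=h(a_j)+x-d_t+\psi_{t+1}.\tag{3.7}$$
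This does not depend on his own action.

At an arbitrary position $x$, put $\lambda=F'(x)$ and $\lambda^+=\max\{\lambda,0\}$. A first-order expansion gives
$$G_t(a|x)-\frac{\phi_t(x)}{\delta}=u(a)+\lambda^+W(a)-\lambda d_t-\chi(x)\big[h(\alpha_j^t)-h(\overline\alpha_j)\big]+O\Big(\frac1M+\xi\Big).\tag{3.8}$$

**Step 4: Play.** Suppose that play has been defined before period $t$, and that outsiders have mass at most $\eta$ in each population in period $t$.

For an insider, put $z=x-\omega_t$. His *base action* is $\alpha_i^t+\kappa\,\mathrm{sgn}(z)\,e_i^t$. Let $\widetilde\alpha_i^t$ be the average base action among the insiders of population $i$. Set
$$d_t=c+W(\alpha_i^t,\widetilde\alpha_j^t-\alpha_j^t),\qquad y_t=v+u(\alpha_i^t,\widetilde\alpha_j^t-\alpha_j^t).\tag{3.9}$$
Then $d_t=c+O(\kappa)$ and $y_t=v+O(\kappa)$. These choices determine the auxiliary payoffs in period $t$. Every player erases so as to attain the maximum in (3.1). Actions are specified as follows.

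*Two outsiders* play any Nash equilibrium of their auxiliary game.

*An insider who meets an outsider* with position $x$ plays a mixed action $\tau(x)\in\Delta_j^\zeta$, and the outsider plays an auxiliary best reply. I choose $\tau(x)$ so that the outsider's equation (3.2) holds. By (3.8), for any $\tau$,
$$\max_{a_i}G_t(a_i,\tau|x)-\frac{\phi_t(x)}\delta-y_t=H(\lambda^+,\tau)-T+O\Big(\kappa+\frac1M+\xi\Big),\tag{3.10}$$
where $T=v+\lambda c+\chi(x)[h(\alpha_j^t)-h(\overline\alpha_j)]$.

If $\chi(x)>0$, then $\lambda=1$ and $T$ is a convex combination of $h(\overline\alpha_j)=v+c$ and $h(\alpha_j^t)$. If $\chi(x)=0$, then $T$ is within $\rho c\le\gamma/2$ of $v+\lambda^+c$. In both cases, (3.6) gives $T+[-\gamma/2,\gamma/2]\subset J(\lambda^+)$.

Hence, as $\tau$ ranges over $\Delta_j^\zeta$, the left side of (3.10) takes values above $\gamma/4$ and values below $-\gamma/4$. By (3.8), matches with other outsiders contribute only $O(\eta)$ to the expectation of $G_t-\phi_t/\delta-y_t$. The intermediate value theorem yields the required $\tau(x)$.

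*When two insiders meet*, player $j$ plays his base action plus $\epsilon(x_i)\,\widehat e_j$, and player $i$ acts symmetrically. Here $\widehat e_j$ is a fixed vector whose coordinates sum to zero and which satisfies $h(\widehat e_j)=1$. The scalar $\epsilon(x_i)$ is chosen to satisfy player $i$'s equation (3.2). By (3.7) and (3.9), that equation reads
$$\mathbb E[h(a_j)]=h(\widetilde\alpha_j^t)+\frac{1-\delta}{\delta}(x_i+\psi_t).$$
Let $\eta_j\le\eta$ be the mass of outsiders in population $j$. The left side is $(1-\eta_j)(h(\widetilde\alpha_j^t)+\epsilon(x_i))$ plus the contribution of the outsiders, whose actions are already fixed. So there is a solution, and $\epsilon(x_i)=O(\eta+\xi)$. The resulting mixed action lies in $\Delta_j^\zeta$.

Insiders are indifferent among all actions, so every pair plays an auxiliary Nash equilibrium. Equation (3.2) holds at every record, including those with zero mass.

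**Step 5: Movement of positions.** Positions move by at most $K$ per period, and so does an insider's $z$. The play in Step 4 has three further properties.

(a) *Insiders drift toward zero.* An insider's expected score increment is
$$W\big(\alpha_i^t+\kappa\,\mathrm{sgn}(z)e_i^t,\ \widetilde\alpha_j^t\big)+O(\eta+\xi).$$
Subtracting $d_t+\omega_{t+1}-\omega_t=W(\alpha_i^t,\widetilde\alpha_j^t)$ gives
$$\mathbb E[z'-z]=\kappa\,\mathrm{sgn}(z)\,W(e_i^t,\widetilde\alpha_j^t)+O(\eta+\xi).$$
By (3.4), $W(e_i^t,\widetilde\alpha_j^t)=-u(e_i^t,\widetilde\alpha_j^t)\le-\beta/2$. Put $\kappa'=\kappa\beta/4$. Then $\mathbb E|z'|\le|z|-\kappa'$ whenever $|z|\ge K$.

(b) *From any position, a player moves down by at least $1$ with probability at least $q$.* Here $q$ is $\zeta/2$ times the smallest positive value of $f$. Indeed, with probability at least $\zeta/2$ he meets an insider who plays $a_j^\circ$. The claim then follows from (3.5) and $d_t\ge c-1$.

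(c) *In the waiting zone $|x|\ge B+2K+2M$, he moves down by at least $1$ for sure.* There $\phi_{t+1}$ is strictly decreasing over the reachable positions, so he erases every signal.

**Step 6: Outsiders remain few.** I show by induction that outsiders have mass at most $\eta$ at every date. In period $0$, all positions are zero. Suppose that the bound holds before period $t$, so that (a)–(c) govern positions up to period $t$.

Call an insider *central* if $|z|<K$, and let $\theta=\kappa'/K^2$. Follow an insider who starts at $z_0$ until he is either central or an outsider. By (a), and because $e^y\le1+y+y^2$ for $|y|\le1$, the process $e^{\theta|z|}$ is a supermartingale until that time. Becoming an outsider requires $|z|>B-K$. Optional stopping therefore gives
$$\Pr(\text{outsider before central})\le e^{\theta(|z_0|+K-B)}.\tag{3.11}$$
Also by (a), the expected duration is at most $|z_0|/\kappa'$.

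Choose $n_0\ge K$, independent of $B$, with $e^{\theta(2K-n_0)}\le1/4$. By (3.11) and Markov's inequality, a player in the *inner zone* $|x|\le B-n_0$ becomes central within $4B/\kappa'$ periods with probability at least $1/2$.

The rest of the circle consists of the waiting zone and two arcs, each of length $n_1=n_0+2K+2M$. Suppose that a player moves down by at least $1$ whenever he is on those arcs. By (c), he then travels downward until he reaches the inner zone, which is too wide to jump over. This takes at most $P+1$ periods, of which at most $2n_1+2$ are spent on the two arcs. By (b), it happens with probability at least $q^{2n_1+2}$.

Consequently, there are $q'>0$ and an integer $C$, both independent of $B$, such that from any position a player becomes central within $CB$ periods with probability at least $q'$.

Now consider the window from period $\max\{0,t-B^2\}$ to period $t$. An outsider in period $t$ belongs to one of three groups.

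- He was born after the window began. This group has mass at most $B^2(1-\overline\delta)\le B^2(1-\delta)$.
- He was present throughout the window and was never central. This is impossible if the window begins in period $0$. Otherwise, it has probability at most $(1-q')^{\lfloor B/C\rfloor}$.
- He was central at some date in the window, and then became an outsider before being central again. One period after being central, he has $|z|<2K$. By (3.11) and a union bound, this group has mass at most $B^2e^{\theta(3K-B)}$.

The three bounds sum to less than $\eta$ when $B$ is large and $\delta^*$ is then chosen close enough to one. This completes the induction.

**Step 7: Conclusion.** The construction continues forever, and by Lemma 1 it is an equilibrium. By (3.3), every continuation value is $v_i+O(\kappa+\xi)$. In period $t$, the distribution of action profiles is within $O(\kappa+\eta+\xi)$ of that induced by $\alpha^t$. Both claims now follow from Step 1. The argument uses only scores, so it applies equally to ordered records. ∎

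## 4 Deleting, Fabricating, and Hiding Past Signals

In the baseline model, a signal can be erased only when it arrives. The equilibria above use this restriction: a seller who is one review behind could otherwise get back in step by deleting $L-1$ old reviews. This section considers three other technologies, under ordered records.

- **Deletion.** At the end of each period, a player may permanently remove any signals from his record.
- **Fabrication.** A player cannot remove signals. At the end of each period, he may insert any finite number of signals, of any kind, anywhere in his record.
- **Hiding.** A player retains all of his signals. At the start of each match, the partners simultaneously choose which subsequence to show.

A player who could both delete and fabricate could choose any record, and would always best reply in the stage game. Either ability alone is compatible with a folk theorem.

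**Theorem 2.** *Suppose that records are ordered, signals have full rank, $\nu_1=\nu_2=0$, and the set of feasible payoffs has non-empty interior. Suppose that each population can either delete or fabricate. Let $v$ be feasible with $v_i>\underline u_i$ for both $i$, and let $\varepsilon>0$. There exists $\delta^*<1$ such that, whenever $\delta_1,\delta_2>\delta^*$, there is an equilibrium in which every continuation value of player $i$, and the long-run average payoff of population $i$, are within $\varepsilon$ of $v_i$.*

The proof is in Appendix B. Newcomers join cohorts that start every $L$ periods, and all members of a cohort have records of the same length. Any manipulation changes that length, so it moves the player toward a neighboring cohort. Deletion can only make him look younger, and it is deterred by treating older cohorts slightly better. Fabrication can only make him look older, and it is deterred by the reverse ranking. When $L$ is a small fraction of the expected lifespan, a bounded number of cohorts contains almost everyone. The required differences in treatment then vanish as players become patient.

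Hiding is different, because a player can look young while keeping his other signals in reserve. In the next result, strategies may depend on the date and on entire private histories. The only equilibrium requirement used is that players optimize at histories on the path.

**Theorem 3.** *Suppose that player 1 can hide signals, and that $f_1(s|a)>0$ for all $s\in S_1$ and $a\in A$. Let $a^*$ be an action profile at which player 1 is not best replying. There exists $\varepsilon>0$, depending only on $u_1$ and $f_1$, such that for all time preferences, all survival probabilities, and every equilibrium,*
$$\limsup_{T\to\infty}\frac1T\sum_{t<T}\big(\text{fraction of matches that play }a^*\text{ in period }t\big)\le1-\varepsilon.$$

The proof is in Appendix C. With noise, an old player's history is likely to contain every short sequence of signals. He can then display whatever the young are currently displaying, at every date, whatever he does. So either the young are sometimes denied $a_2^*$, or the old can profitably deviate.

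For a direct comparison, take the prisoner's dilemma with $g-l<1$, so that only mutual cooperation maximizes total payoffs. Let signals have full rank and full support on $S_i$, and let $\nu_i=0$. If suppressed signals are destroyed, Theorem 2 gives approximate efficiency. If they can be shown again, Theorem 3 bounds welfare away from efficiency, uniformly over patience and lifespans.

## 5 Concluding Remarks

The ability to erase signals need not limit what a large, patient community can enforce. It does require long-lived players to follow a norm under which the value of a given record changes over time. I close with one implication and the limits of these results.

**Record Design:** In steady state, a natural remedy for erasure is to date signals or to let them expire. Theorems 1 and 2 show that a common calendar can serve the same purpose without any change to individual records. Theorem 3 identifies a feature of the technology that does matter: withdrawn signals should not be recoverable.

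**First-Order Signals and Purification:** Theorem 1 covers first-order signals when payoffs are separable, and Proposition 1 covers two further classes of games under perfect monitoring. I do not establish a folk theorem for first-order signals in general games. Nor do I show that the equilibria in Theorems 1 and 2 are purifiable.

**Stronger Manipulation:** The proof of Theorem 2 uses the assumption that every match produces a signal. Theorem 3 rules out the folk theorem under hiding, but it does not say that cooperation vanishes. The exact set of outcomes attainable under hiding remains open.

## Appendix A: Proof of Proposition 1

**Product choice.** Fix an integer $L>1+g$. A seller's *wait* $n\in\{0,\dots,L-1\}$ is his number of good signals minus $t$, modulo $L$. If $n=0$, he supplies a good product and the buyer places a large order. Otherwise, he supplies a bad product and the buyer places a small order. He keeps a good signal if and only if $n=0$. All other signals are ignored.

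Buyers play strict best replies. A seller's continuation value is $\delta_1^n$. If $n>0$, supplying a good product is costly and cannot shorten his wait. If $n=0$, supplying a bad product yields $(1-\delta_1)(1+g)+\delta_1^L$. This is less than $1$ when $1+\delta_1+\dots+\delta_1^{L-1}>1+g$, which holds for $\delta_1$ close to one. On the path, only sellers younger than $L$ have $n>0$, and their mass is at most $L(1-\overline\delta_1)$.

**Prisoner's dilemma.** A player is *in step* if his number of $C$ signals has the same parity as $t$. Partners play $C$ if both are in step, and $D$ otherwise. A player keeps a $C$ signal if and only if he is in step. Signals $D$ are ignored.

Let $b_t$ be the mass of players who are out of step, and let $\sigma=\sqrt{1-\overline\delta}$. Take $\delta$ large enough that $\sigma\le1/2$. A survivor is out of step in period $t+1$ exactly when he was in step in period $t$ and his partner was not. Thus $b_0=0$ and $b_{t+1}\le b_t(1-b_t)+\sigma^2$. By induction, $b_t\le\sigma$ for all $t$.

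Let $(1-\delta)\Delta_t$ be the difference in continuation values between being in step and being out of step. Then
$$\Delta_t=1-b_t-\delta b_t\Delta_{t+1}.$$
The right side is a contraction in $\Delta_{t+1}$ that maps $[0,1]$ into $[1-2\sigma,1]$. So the unique bounded solution lies in $[1-2\sigma,1]$. For $\delta$ close to one, it follows that $g<\delta\Delta_{t+1}<l$.

A player who is in step therefore strictly prefers $C$ against $C$, and $D$ against $D$. A player who is out of step strictly prefers $D$, which is dominant in the stage game and puts him in step. At every date, at least $(1-\sigma)^2$ of the matches play $(C,C)$. ∎

## Appendix B: Proof of Theorem 2

**Constants.** By approximation, I may assume that $v$ is in the interior of the feasible set. Choose $\gamma\in(0,1)$ such that $v+[-2\gamma,2\gamma]^2$ is feasible and $v_i-2\gamma>\underline u_i$. Then, for all $(x_1,x_2)\in\mathbb R^2$,
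$$\max_{a\in A}\sum_ix_i\big(u_i(a)-v_i\big)\ge\gamma\big(|x_1|+|x_2|\big).\tag{B.1}$$
By full rank, there is $\widehat u_i:S_i\to\mathbb R$ with $\sum_sf_i(s|a)\widehat u_i(s)=u_i(a)$ for every $a$. Let $R$ bound $\max u_i-\min u_i$ for both $i$, and put
$$K=1+\max_{i,s}|v_i-\widehat u_i(s)|,\qquad \eta=\frac{\gamma}{4(\gamma+R)}.$$
Choose $B>2K$, and then an integer $N$, such that
$$\frac1{B^2}+\frac{(2K^2+2)B}{\gamma(B-K)^2}\le\eta,\qquad \frac3{\sqrt N}+e^{-(N-1)/\sqrt N}<\frac1{B^2}.\tag{B.2}$$
Put
$$\Gamma=3B(N+1),\qquad L_i=\Big\lceil\frac1{\sqrt N(1-\overline\delta_i)}\Big\rceil,\qquad \xi=\max_i\Big\{\frac{1-\delta_i}{\delta_i}\Gamma+\frac{3B}{L_i}\Big\}.$$
Since $\overline\delta_i\ge\delta_i$, I can choose $\delta^*$ so that $\xi\le\gamma/4$. I again omit the subscript $i$. Let $\sigma=1$ for a population that can delete, and $\sigma=-1$ for one that can fabricate.

**Reading a record.** In period $t$, a record of length $n$ has *apparent birth date* $b=t-n$. Its *cohort* is $k=\lceil b/L\rceil$ under deletion, and $k=\lfloor b/L\rfloor$ under fabrication. Without manipulation, $b$ and $k$ never change.

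The record is *in step* if $b$ is a non-negative multiple of $L$. It is *open* if it is in step, $n<NL$, and either $b=0$ or $n\ge L$.

Each record has an *account* $x\in[-B,B]$. A record that is not in step has account $B$. For a record in step, the account is computed along its prefixes, reading the prefix of length $n$ as of period $b+n$. The empty prefix has account $0$ if $b=0$, and account $B$ otherwise. Write $\ell(n)=3\sigma Bn/L$. Appending $s$ to a prefix with length $n$ and account $x$ gives
$$x'=\begin{cases}x&\text{if the prefix is not open},\\ x-\gamma\,\mathrm{sgn}(x)&\text{if it is open and }|x|>B-K,\\ v+\dfrac{\ell(n)+x}{\delta}-\ell(n+1)-\widehat u(s)&\text{if it is open and }|x|\le B-K.\end{cases}\tag{B.3}$$
A player whose record falls in the third case is an *insider*. All others are *outsiders*. For an insider,
$$|x'-x-(v-\widehat u(s))|\le\xi.\tag{B.4}$$
In every case $|x'-x|\le K$, and accounts remain in $[-B,B]$.

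Let $\phi_t(r)$ be the point of $[-\Gamma,\Gamma]$ closest to $3\sigma B(t/L-k)+x$, and set $y_t=v$. For an open record and its unmanipulated successors in the next period, the truncation does not bind. Their values of $\phi$ are $\ell(n)+x$ and $\ell(n+1)+x'$, respectively.

**Manipulation is never profitable.** Deleting signals strictly raises $b$, and fabricating signals strictly lowers it. If the cohort changes, then $3\sigma B(t/L-k)$ falls by at least $3B$, while the account rises by at most $2B$. If the cohort does not change, then the original $b$ was not a multiple of $L$. The unmanipulated record then has the maximal account $B$. In both cases, leaving the record alone attains the maximum in (3.1).

Players manipulate only in the following cases.

- Under deletion, a player who has an empty record in a period that is not a multiple of $L$ deletes that period's signal.
- Under fabrication, a player who has an empty record in a period $t>L$ pads it, after his match, until $b=L\lfloor t/L\rfloor$.

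In both cases the cohort is unchanged and the account remains $B$, so these choices are optimal.

Every player whose age lies in $[2L,(N-1)L)$ then has an open record. The only exceptions are fabricators born strictly between periods $0$ and $L$. The mass of records that are not open is therefore at most
$$3L(1-\overline\delta)+\overline\delta^{(N-1)L}\le B^{-2},\tag{B.5}$$
where the inequality follows from (B.2) when $\delta^*$ is close to one.

**Play.** Suppose that outsiders have mass at most $\eta$ in each population in period $t$.

By (B.3), an insider's auxiliary payoff equals $v+\phi_t(r)/\delta$ at every action profile. So he is indifferent among all actions, and (3.2) holds for him however his partners behave.

For an outsider, the value of $\phi_{t+1}$ at his unmanipulated next record does not depend on his signal. His auxiliary payoff is thus $u$ plus a constant. Equation (3.2) requires his expected stage-game payoff to equal a given number, which is within $\gamma+\xi$ of $v$.

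Let two outsiders play a fixed Nash equilibrium of the stage game. Against an outsider, let all insiders play a mixed action $\tau$ that depends on his record, and let him best reply. As $\tau$ varies, his best-reply payoff covers $[v-2\gamma,v+2\gamma]$. Matches with other outsiders shift his expected payoff by at most $\eta R\le\gamma/4$. By continuity, some $\tau$ satisfies (3.2).

Finally, let two insiders with accounts $x_1$ and $x_2$ play a profile that attains the maximum in (B.1). Every pair then plays an auxiliary Nash equilibrium.

**Outsiders remain few.** Let $Y_t$ and $X_t$ be the integrals of $x^2$ and $|x|$ over open records in period $t$, summed over the two populations. Let $X_t^{I}$ be the part of $X_t$ that is due to insiders.

By (B.1) and (B.4), the integral of $x\,\mathbb E[x'-x]$ over the insiders of both populations is at most
$$\big[-\gamma(1-\eta)+R\eta+\xi\big]X_t^{I}\le-\frac\gamma2X_t^{I}.$$
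For an outsider with an open record, $x(x'-x)=-\gamma|x|$.

Exits and the closing of records can only lower $Y_{t+1}$. Records that become open in period $t+1$ belong to players whose records were not open in period $t$. By (B.5), they add at most $2$ to $Y_{t+1}$. Using $x'^2\le x^2+2x(x'-x)+K^2$ and $Y_t\le BX_t$, I obtain
$$Y_{t+1}\le Y_t-\gamma X_t+2K^2+2\le\Big(1-\frac\gamma B\Big)Y_t+2K^2+2.$$

In period $0$, everyone is an insider and $Y_0=0$. The last inequality preserves the bound $Y_t\le(2K^2+2)B/\gamma$. Outsiders in period $t+1$ then have mass at most $B^{-2}+Y_{t+1}/(B-K)^2$, which is at most $\eta$ by (B.2). By induction, the construction continues forever.

**Payoffs.** By Lemma 1, the strategies form an equilibrium, and all continuation values are within $(1-\delta)\Gamma/\delta$ of $v$.

By (3.2), the population's average payoff in period $t$ is
$$v+\frac1\delta\int\phi_t\,d\mu_t-\mathbb E[\phi_{t+1}(r')].$$
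The last expectation differs from $\int\phi_{t+1}\,d\mu_{t+1}$ by at most $2(1-\overline\delta)\Gamma$. Summing over $t$ shows that every limit point of the time-average payoff is within $3(1-\delta)\Gamma/\delta$ of $v$. Since $\Gamma$ does not depend on the discount factors, the theorem follows. ∎

## Appendix C: Proof of Theorem 3

Write $\delta=\delta_1$, $\overline\delta=\overline\delta_1$, and $\Lambda=(1-\overline\delta)^{-1}$. Let $S_1=\{s_1,\dots,s_d\}$, and let $q>0$ be the smallest value of $f_1(s|a)$ over $s\in S_1$ and $a\in A$. Let $a_1'$ be a best reply to $a_2^*$, and put
$$g=u_1(a_1',a_2^*)-u_1(a^*)>0,\qquad R=\max u_1-\min u_1.$$
Fix an equilibrium, and let $\varepsilon_t$ be the fraction of matches that do not play $a^*$ in period $t$.

**Young and rich players.** Put $m=\lfloor q\Lambda/(4d)\rfloor$. A member of population 1 is *young* if he has played at most $m$ times. At every date, the young have mass at least
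$$1-\overline\delta^{\,m+1}\ge c:=1-e^{-q/(4d)}.$$

A member of population 1 is *rich* if his signals contain, as a subsequence, $m$ successive copies of $(s_1,\dots,s_d)$. A rich player stays rich, and he can show every sequence of length at most $m$.

Whatever actions are played, the next signal that a player needs arrives with probability at least $q$ in each period. Conditional on survival, the expected time to become rich is therefore at most $md/q\le\Lambda/4$. By Markov's inequality, a player who has played $\lfloor\Lambda/2\rfloor$ times is rich with probability at least $1/2$. For $t\ge\Lambda$, players at least that old have mass $\overline\delta^{\lfloor\Lambda/2\rfloor}\ge1/2$. So the rich have mass at least $1/4$.

**A lower bound on the payoff of the rich.** A player who is rich in period $t$ can deviate as follows. In each period $t+k$, he draws a sequence from the distribution of sequences shown by the young in that period. He shows it and plays $a_1'$.

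His partner's action then has the same distribution as the action faced by a random young player. It differs from $a_2^*$ with probability at most $\varepsilon_{t+k}/c$. Hence his continuation value is at least
$$u_1(a^*)+g-\frac Rc(1-\delta)\sum_{k\ge0}\delta^k\varepsilon_{t+k}.\tag{C.1}$$

**An upper bound.** Let $t\ge\Lambda$. Players who are rich in period $t$ and survive to period $t+k$ have mass at least $\overline\delta^k/4$. The fraction of them whose match does not play $a^*$ in period $t+k$ is at most
$$\min\big\{1,\,4\varepsilon_{t+k}\overline\delta^{-k}\big\}\le2\,\overline\delta^{-k/2}\sqrt{\varepsilon_{t+k}}.$$
(If $\overline\delta=0$, only $k=0$ matters.) Survival is independent of play, and $\delta\le\overline\delta$. So the average continuation value of the players who are rich in period $t$ is at most
$$u_1(a^*)+2R(1-\delta)\sum_{k\ge0}\delta^{k/2}\sqrt{\varepsilon_{t+k}}.\tag{C.2}$$

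**Comparison.** Let $\overline\varepsilon=\liminf_T T^{-1}\sum_{t<T}\varepsilon_t$. Combine (C.1) and (C.2), and average over $t$ along a sequence of horizons that attains this limit. Shifting $t$ by a fixed $k$ does not change the limiting average. By Jensen's inequality and the bound $(1-\delta)/(1-\sqrt\delta)\le2$,
$$g\le\frac Rc\,\overline\varepsilon+4R\sqrt{\overline\varepsilon}\le R\Big(4+\frac1c\Big)\sqrt{\overline\varepsilon}.$$
Thus $\overline\varepsilon\ge g^2/\big(R^2(4+1/c)^2\big)$. This bound does not depend on the equilibrium, the time preferences, or the survival probabilities. Taking its minimum over the finitely many possible $a^*$ completes the proof. ∎
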